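\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{question}{Question}[section]

\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\C{\mathcal{C}}
\def\one{\mathbf{1}}
\def\rk{\operatorname{rk}}
\def\sgn{\operatorname{sgn}}
\def\lin{\operatorname{span}}

\title{Octahedra and the Cascade Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalai's cascade conjecture predicts a lower bound on the total dimension
of the sets of Tverberg points of a configuration. We prove its first
case, which concerns partitions into three parts, for unimodular
configurations in every dimension. For arbitrary configurations we prove
the whole inequality up to a factor of $7$. We do not settle the
conjecture itself.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}
Let $X$ be a configuration of $n$ points $p_1,\ldots,p_n\in\R^d$, with
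repetitions allowed. Write $T_r$ for the set of points that lie in the
convex hulls of $r$ pairwise disjoint subsets of $X$. This is a finite
union of polytopes, and we put $\tau_r=1+\dim T_r$, so that $\tau_r=0$
when $T_r$ is empty. Kalai's {\it cascade conjecture} of 1974, see
\cite{Kal00,BS18,BK22}, states that
\begin{equation}\label{eq:cascade}
\tau_1+\tau_2+\tau_3+\cdots\ \ge\ n .
\end{equation}
Since $\tau_r\le d+1$, this would contain Tverberg's theorem \cite{Tve66}.
It also predicts partitions below Tverberg's threshold. Its {\it first
case} is the assertion that $\tau_1+\tau_2<n$ forces $T_3\ne\emptyset$.
For instance, the six vertices of a regular octahedron have $\tau_1=4$
and $\tau_2=1$, and the three diagonals do meet.

The conjecture was proved for $d\le 2$ by Kadari, see \cite{Kal00}. It is
known for points in sufficiently general position, and further cases
follow from Roudneff's work on Reay's conjecture \cite{Rou01,Rou09}.
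Schnider \cite{Sch23} proved analogues for depth measures with convex
depth regions. We also recall a preprint of Sober\'on \cite{Sob26} that
treats the case $\dim T_2=0$. For general $X$, Tverberg's theorem bounds
the left side of \eqref{eq:cascade} below by about $\tau_1+n/\tau_1$,
which can be of order $\sqrt n$.

Call $X$ {\it unimodular} if the vectors $(p_i,1)$ can be multiplied by
positive numbers so that, in each minimal linear dependency among them,
all non-zero coefficients have the same absolute value. These are the
configurations whose matroid is regular \cite{Oxl11}. Examples are the
sets of vertices of a product of two simplices, and the configurations
obtained from directed graphs in Section~\ref{se:graphs}. We prove:

\medskip\noindent
{\bf Theorem 1}: If $X$ is unimodular and $\tau_1+\tau_2<n$, then
$T_3\ne\emptyset$.

\medskip\noindent
{\bf Theorem 2}: Every configuration of $n$ points, in any dimension,
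satisfies $\tau_1+\tau_2+\cdots\ge n/7$.

\medskip
As far as we know, Theorem~1 is new for $d\ge3$, and Theorem~2 is the
first general bound that is linear in $n$ with a constant independent
of $d$. Both fall short of \eqref{eq:cascade}. In Section~\ref{se:remark}
we prove the first case up to a factor of $2$ for all configurations, and
point out where the proof of Theorem~1 needs its hypothesis.

\section{Preliminaries}\label{se:setup}
Replace $p_i$ by a positive multiple $x_i$ of $(p_i,1)$. Then $\tau_r$ is
the largest dimension of an intersection of the cones generated by $r$
disjoint subsets of the $x_i$'s. No non-trivial non-negative combination
of the $x_i$'s is zero. When $X$ is unimodular we use the multiples from
the definition. We write $\one_F$ for the indicator vector of a set
$F\subseteq[n]$.

Let $W=\{\lambda\in\R^n:\sum\lambda_ix_i=0\}$ and $w=\dim W=n-\tau_1$.
If some coordinate vanishes on all of $W$, deleting that point leaves $w$
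unchanged and can only shrink the $T_r$'s. In the proofs of Theorem~1 and
of the Proposition in Section~\ref{se:remark}, we therefore assume that
there is no such coordinate.

The coordinate hyperplanes cut $W$ into relatively open cones, called
{\it faces}. Those of dimension $w$ are {\it chambers}. Put
\[
g(\lambda)=\sum_i|\lambda_i|\,x_i
 =2\sum_{\lambda_i>0}\lambda_ix_i=-2\sum_{\lambda_i<0}\lambda_ix_i
 \qquad(\lambda\in W).
\]
Thus $g(W)$ is the cone over $T_2$. On each chamber $g$ agrees with a
linear map, and $\tau_2$ is the largest rank of these maps. Moreover,
\begin{equation}\label{eq:triple}
\parbox{0.82\textwidth}{$T_3\neq\emptyset$ if
$g(\lambda)=\sum\gamma_ix_i$ for some non-zero pair $(\lambda,\gamma)$
with $\lambda\in W$, $\gamma\ge0$ and disjoint supports.}
\end{equation}
Indeed $\lambda\ne0$ in this situation, and the three parts are the
positive support of $\lambda$, its negative support, and the support
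of $\gamma$.

A {\it flat} is the zero set of a vector of $W$. Its {\it rank} $\rk F$
is the codimension in $W$ of $W_F=\{\lambda\in W:\lambda|_F=0\}$. These
are the flats of the dual matroid of $X$, and we use three standard facts
about them \cite{Oxl11}. Every chain of flats can be refined to one in
which consecutive ranks differ by one. If $F'\subset F$ are flats, the
sets $G\setminus F'$ partition $F\setminus F'$, where $G$ runs over the
flats of rank $\rk F'+1$ between $F'$ and $F$. Finally, every proper flat
is an intersection of zero sets of minimal dependencies.

Suppose that $F'\subset F$ and $\rk F=\rk F'+1$. A {\it step} from $F'$
to $F$ is a vector $\mu\in W_{F'}\setminus W_F$. Its restriction to
$F\setminus F'$ has no zero entry and is unique up to a scalar. By the
third fact a step can be chosen to be a minimal dependency. So if $X$ is
unimodular we can take
\begin{equation}\label{eq:unit}
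|\mu_i|=1\quad\text{for all } i\in F\setminus F' .
\end{equation}

Our Lemma~1 resembles the method of Deza, Stephen and Xie \cite{DSX11},
which builds on the Octahedron Lemma of \cite{BM07}. One offers two
choices in each of several positions, and uses a relation among the
resulting $2^t$ cones to find a cone with a desired property. Here the
positions are the steps of a chain of flats, the choices are signs, and
the relation is an alternating sum of determinants in place of a parity
count. It shows that if $g$ is degenerate on every chamber, then many
other cones are degenerate too. A maximum principle on these cones then
gives \eqref{eq:triple}.

\section{Proof of Theorem 1}\label{se:main}

\subsection{An octahedron of chambers}\label{se:oct}
In this subsection $X$ is arbitrary. Let $D$ be a face with zero set $F$,
and let $\emptyset=F_0\subset F_1\subset\cdots\subset F_t=F$ be flats
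with $\rk F_s=s$. Choose steps $\mu^s$ from $F_{s-1}$ to $F_s$, and put
\[
y_s=\sum_{i\in F_s\setminus F_{s-1}}|\mu^s_i|\,x_i .
\]

\medskip\noindent
{\bf Lemma 1:} The span of $y_1,\ldots,y_t$ and $g(D)$ has dimension at
most $\tau_2$.

\medskip\noindent
{\bf Proof:}
Fix $\lambda\in D$ and a small $\varepsilon>0$. For
$\sigma\in\{\pm1\}^t$ consider the vector
$\lambda+\sum_s\varepsilon^{t+1-s}\sigma_s\mu^s$. Its $i$th entry has the
sign of $\lambda_i$ if $i\notin F$, and the sign of $\sigma_s\mu^s_i$ if
$i\in F_s\setminus F_{s-1}$. So it lies in a chamber, and these $2^t$
chambers are arranged like the facets of an octahedron. Let $G_\sigma$ be
the linear map that agrees with $g$ on the chamber of $\sigma$.

On $D$ every $G_\sigma$ agrees with $g$. Since $\mu^s$ vanishes on
$F_{s-1}$, we have
\[
G_\sigma(\mu^s)=\sigma_sy_s+(\text{a vector depending only on }
\sigma_{s+1},\ldots,\sigma_t).
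\]
Choose a basis of the span in question consisting of vectors $y_s$,
$s\in I$, and $g(\nu_1),\ldots,g(\nu_l)$ with $\nu_j\in D$. Then
\[
2^{-t}\sum_\sigma\Big(\prod_{s\in I}\sigma_s\Big)
\bigwedge_{s\in I}G_\sigma(\mu^s)\wedge\bigwedge_jG_\sigma(\nu_j)
=\bigwedge_{s\in I}y_s\wedge\bigwedge_jg(\nu_j).
\]
To see this, average over the signs $\sigma_s$, $s\in I$, in increasing
order of $s$. When $\sigma_s$ is reached, the only factor of the wedge
product that still depends on it is $G_\sigma(\mu^s)$, and the averaging
replaces this factor by $y_s$.

The right side is non-zero, hence so is some term on the left. The
corresponding $G_\sigma$ has rank at least $|I|+l$.
\qed

\subsection{Cones with room for a third part}\label{se:cells}
Now let $X$ be a counterexample to Theorem~1 with as few points as
possible. Thus $\tau_2<w$ and $T_3=\emptyset$. Deleting a point preserves
unimodularity, lowers $w$ by one and does not raise $\tau_2$. So
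minimality gives $\tau_2=w-1$.

Take a face $D$ with zero set $F$, and a possibly empty chain of
non-empty flats $H_1\subset\cdots\subset H_l\subseteq F$. They define the
{\it cell}
\[
\Big\{\big(\lambda,\ c_1\one_{H_1}+\cdots+c_l\one_{H_l}\big):
\lambda\in D,\ c_1,\ldots,c_l>0\Big\}\subseteq W\times\R^n ,
\]
of dimension $w-\rk F+l\le w$. Let $\K$ be the union of all cells. It is
a closed cone. The second coordinate ranges over cones of a Bergman fan
\cite{AK06}, and the ranks of such sums over chains of flats also appear
in the theory of tropical discriminants \cite{DFS07}.

For $(\lambda,\gamma)\in\K$ define
\[
\Phi(\lambda,\gamma)=g(\lambda)-\sum_i\gamma_ix_i,
\qquad m(\lambda,\gamma)=\sum_i|\lambda_i| .
\]
Both maps are linear on the closure of each cell. The {\it rank} of a
cell is the dimension of its image under $\Phi$.

Every cell has rank at most $w-1$. Indeed, it lies in the closure of a
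cell whose chain $F_1\subset\cdots\subset F_t=F$ has a flat of every rank
from $1$ to $\rk F$. With steps as in \eqref{eq:unit} we have
$\sum_{i\in F_s}x_i=y_1+\cdots+y_s$, so Lemma~1 applies.

By \eqref{eq:triple}, $\Phi$ vanishes on $\K$ only at the origin. As
$\Phi$ is continuous and positively homogeneous, its fibres in $\K$ are
compact. Since $g(W)$ has dimension $w-1$, we can choose $b\in g(W)$
outside the images of all cells of rank less than $w-1$. The fibre
$P=\K\cap\Phi^{-1}(b)$ is then non-empty and compact, and it meets only
cells of rank $w-1$.

\subsection{The highest point of a fibre}\label{se:max}
Among the points of $P$ at which $m$ is largest, let $q=(\lambda,\gamma)$
have the largest Euclidean norm. Let $\C$ be its cell, and let $F$ be the
zero set of $\lambda$.

If $\C$ had dimension $w$, then $P\cap\C$ would contain an open segment
through $q$. The function $m$ is affine on this segment and largest at
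$q$, so it would be constant there. This contradicts the strict convexity
of the squared norm.

Hence $\C$ has dimension $w-1$, and its chain misses exactly one of the
ranks $1,\ldots,\rk F$. Let $L=\lin\C$, and let $\Phi_L$ and $m_L$ be the
linear extensions of $\Phi|_\C$ and $m|_\C$ to $L$. Then $\Phi_L$ is an
isomorphism from $L$ onto a space $S$ of dimension $w-1$.

Call $v\notin L$ a {\it move} if there is a cell $\C_v$, with $\C$ in its
closure, that contains $q'+\varepsilon v$ for all $q'\in\C$ near $q$ and
all small $\varepsilon>0$. Let $\Phi'(v)$ and $m'(v)$ be the one-sided
derivatives at $q$ in the direction $v$. The span of $\Phi(\C_v)$
contains $S$ and has dimension at most $w-1$, so $\Phi'(v)\in S$. Put
\[
u(v)=v-\Phi_L^{-1}\Phi'(v),\qquad
\eta(v)=m'(v)-m_L\big(\Phi_L^{-1}\Phi'(v)\big).
\]
For small $\varepsilon>0$ the point $q+\varepsilon u(v)$ lies in $P$, and
the value of $m$ there is $m(q)+\varepsilon\eta(v)$. Since $u(v)\neq 0$,
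the choice of $q$ gives
\begin{equation}\label{eq:opt}
\eta(v)\le0,\qquad\text{and}\qquad
\langle q,u(v)\rangle<0\ \text{ whenever }\eta(v)=0 .
\end{equation}
We contradict this in each of two cases.

\medskip
{\it The missing rank is less than $\rk F$.}
Let $H'\subset H''$ be the members of the chain whose ranks are one below
and one above the missing rank, where $H'$ may be empty. Let
$G_1,\ldots,G_p$ be the flats strictly between them. Each
$v_j=(0,\one_{G_j})$ is a move. The sets $G_j\setminus H'$ partition
$H''\setminus H'$, so
\[
v_1+\cdots+v_p=\big(0,\ \one_{H''}+(p-1)\one_{H'}\big)\in L .
\]
The map $\Phi$ is linear in $\gamma$ and $m$ does not depend on $\gamma$.
Therefore $\sum_j u(v_j)=0$ and $\sum_j\eta(v_j)=0$. By \eqref{eq:opt}
all the $\eta(v_j)$ vanish, and then
$\langle q,\sum_j u(v_j)\rangle<0$. This is impossible.

\medskip
{\it The missing rank is $\rk F$.}
Let $F'$ be the largest member of the chain, or $\emptyset$ if the chain
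is empty. Put $E=F\setminus F'$, and take a step $\mu$ from $F'$ to $F$
as in \eqref{eq:unit}. There are three moves,
\[
v_+=(\mu,0),\qquad v_-=(-\mu,0),\qquad v_0=(0,\one_E).
\]
The first two give $\lambda$ the zero set $F'$. The third adds $F$ to the
chain, because $\one_E=\one_F-\one_{F'}$. Write
\[
y=\sum_{i\in E}x_i,\qquad
a=\sum_{i\notin F}\sgn(\lambda_i)\mu_ix_i,\qquad
\kappa=\sum_{i\notin F}\sgn(\lambda_i)\mu_i .
\]
Then $\Phi'(v_\pm)=y\pm a$ and $\Phi'(v_0)=-y$, while
$m'(v_\pm)=|E|\pm\kappa$ and $m'(v_0)=0$. Consequently
\[
\eta(v_+)+\eta(v_-)+2\eta(v_0)=2|E|>0,
\]
which again contradicts \eqref{eq:opt}. This proves Theorem~1.

\medskip
The last step, in which one of the options for an unused element has to
improve the objective, is modelled on the simplex-like pivot of
\cite{MS18}.

\section{Proof of Theorem 2}\label{se:general}
Here $X$ is arbitrary, and we identify it with the family of vectors
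$x_i$. We use the Colourful Carath\'eodory Theorem \cite{Bar82}: given
more than $N$ sets in $\R^N$, each with the origin in its convex hull,
one can pick a vector from each so that the origin is in the convex hull
of those picked. We apply it through a relative form of Sarkaria's
lifting \cite{Sar92,BO97}. The idea of enlarging the parts of a partition
by a conic argument is close to that of \cite{Rou01}.

\subsection{Growing $k$ parts at once}\label{se:grow}
\ \par\medskip\noindent
{\bf Lemma 2:} Let $k\ge2$, and let $Z\subseteq X$ be a union of $h$
linearly independent sets that spans a space $U$ of dimension $e$. Then
\[
|Z|\le(2k-1)e+(h+1)\tau_k .
\]

\noindent
{\bf Proof:}
Consider disjoint sets $A_1,\ldots,A_k\subseteq Z$ with the following two
properties, where $S_j=\lin A_j$. First, some vector $z$ is a combination
of each $A_j$ with all coefficients strictly positive. Second,
$|A_j|\le2\dim S_j$ for each $j$. Taking all the $A_j$ empty and $z=0$
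gives one such family. Choose a family for which $s=\sum_j\dim S_j$ is
largest.

Let $S=\bigcap_jS_j$ and $\tau=\dim S$. The vector $z$ is in the relative
interior of the cone of each $A_j$, so all $k$ cones contain a
neighbourhood of $z$ in $S$. Thus $\tau\le\tau_k$.

Let $Y$ consist of the elements of $Z$ that are in no $A_j$ and not in
$S$. Let $\Lambda$ be the quotient of $\bigoplus_jU/S_j$ by the diagonal
image of $U$, so that
\[
\dim\Lambda=(k-1)e-s+\tau .
\]
We claim that $|Y|\le\dim\Lambda$. Suppose not. For $y\in Y$, let
$y^{(j)}\in\Lambda$ be the image of $y$ placed in the $j$th summand. The
vectors $y^{(j)}$ with $y\notin S_j$ form a non-empty family with sum
zero. The Colourful Carath\'eodory Theorem then gives disjoint sets
$Y_j\subseteq Y\setminus S_j$, not all empty, and numbers $\beta_y>0$
such that
\[
\sum_j\sum_{y\in Y_j}\beta_y\,y^{(j)}=0 .
\]
Choose such a relation with as few terms as possible. It is then, up to a
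scalar, the only linear relation among its vectors.

The relation says that some $z'\in U$ is congruent to
$\sum_{y\in Y_j}\beta_yy$ modulo $S_j$ for every $j$. For large $M$, the
vector $z'+Mz$ is therefore a strictly positive combination of each
$A_j\cup Y_j$. Let $r_j$ be the rank of $Y_j$ modulo $S_j$. A dependency
of $Y_j$ modulo $S_j$ is also one in $\Lambda$, so $|Y_j|\le r_j+1$. If
$Y_j$ is non-empty then $r_j\ge1$. Hence $|Y_j|\le2r_j$ for all $j$. The
sets $A_j\cup Y_j$ thus have both properties and a larger value of $s$.
This proves the claim.

Each of the $h$ independent sets has at most $\tau$ elements in $S$.
Since $s\le ke$, we get
\[
|Z|\le2s+\dim\Lambda+h\tau=s+(k-1)e+(h+1)\tau\le(2k-1)e+(h+1)\tau_k .
\]
\qed

\subsection{Summing over $k$}\label{se:sum}
Let $\rho_j$ be the largest size of a union of $j$ linearly independent
subsets of $X$, and put $\delta_j=\rho_j-\rho_{j-1}$. Then
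$0\le\delta_j\le\tau_1$ and $\sum_{j\ge1}\delta_j=n$. The matroid union
theorem \cite{Oxl11} states that
\[
\rho_j=\min_{Q\subseteq X}\big(|X\setminus Q|+j\dim\lin Q\big).
\]
Fix $k\ge2$, and let $Q$ attain this minimum for $j=2k-1$. Let $Z$ be a
largest union of $4k-1$ independent subsets of $Q$. Then
$\rho_{4k-1}\le|Z|+|X\setminus Q|$, so Lemma~2 gives
\[
\delta_{2k}+\cdots+\delta_{4k-1}=\rho_{4k-1}-\rho_{2k-1}
\le|Z|-(2k-1)\dim\lin Q\le4k\,\tau_k .
\]
Divide by $4k$ and add over $k\ge2$. Given $j\ge8$, put
$l=\lfloor j/4\rfloor\ge2$. Every $k$ with $l<k\le2l$ satisfies
$2k\le j\le4k-1$. The coefficient of $\delta_j$ is therefore at least
\[
\frac14\Big(\frac1{l+1}+\cdots+\frac1{2l}\Big)
\ge\frac14\Big(\frac13+\frac14\Big)>\frac17 .
\]
Thus $\sum_{j\ge8}\delta_j\le7\sum_{k\ge2}\tau_k$. Adding
$\delta_1+\cdots+\delta_7\le7\tau_1$ proves Theorem~2.

\section{A Consequence for Directed Graphs}\label{se:graphs}
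Theorem~1 has a consequence that does not mention convex hulls. Let
$\omega=e^{2\pi i/3}$.

\medskip\noindent
{\bf Corollary:} Every strongly connected directed graph without loops,
on at least two vertices, has at least one of the following.

1. A linear order of its vertices in which the forward arcs, and also the
backward arcs, form a weakly connected spanning subgraph.

2. A non-constant map $f$ from its vertices to $\mathbb C$ such that
$f(v)-f(u)$ is a non-negative multiple of $1$, $\omega$ or $\omega^2$ for
every arc $uv$.

\medskip\noindent
{\bf Proof:}
Let $A$ be the set of arcs. Let $W\subseteq\R^A$ consist of the vectors
$(\varphi(v)-\varphi(u))_{uv\in A}$, where $\varphi$ is a real function on
the vertices. Let the $x_a$ be the images of the unit vectors in
$\R^A/W$. A strictly positive circulation gives a linear form that is
positive on every $x_a$, so these vectors represent a point
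configuration. Its space of dependencies is $W$, and its minimal
dependencies are multiples of signed cuts. Hence it is unimodular.

Suppose that $\tau_2=w$. Then $g$ agrees with an injective linear map $G$
on some chamber. An injective $\varphi$ in that chamber orders the
vertices. If the backward arcs were disconnected, the indicator function
of a component would give a non-zero $\nu\in W$ supported on forward
arcs. Then $G(\nu)=\sum\nu_ax_a=0$, a contradiction. The forward arcs are
connected for the same reason.

If $\tau_2<w$, Theorem~1 gives non-zero vectors
$\alpha,\beta,\gamma\ge0$ with disjoint supports and with differences in
$W$. The non-zero vector
$\alpha+\omega\beta+\omega^2\gamma=(\alpha-\gamma)+\omega(\beta-\gamma)$
is then the vector of differences of a complex function $f$.
\qed

\section{Beyond Unimodular Configurations}\label{se:remark}
Lemma~1 holds for every configuration, and by itself it gives half of the
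first case.

\medskip\noindent
{\bf Proposition:} If $\tau_1+2\tau_2<n$, then $T_3\ne\emptyset$.

\medskip\noindent
{\bf Proof:}
The hypothesis says that $2\tau_2<w$. Choose a longest chain of flats
$F_1\subset\cdots\subset F_s$, of ranks $1,\ldots,s$, for which
$y_1,\ldots,y_s$ are linearly independent. Call their span $L$. Extending
the chain to $[n]$ and applying Lemma~1 gives $s\le\tau_2$, so $2s<w$.

Let $G_1,\ldots,G_p$ be the flats of rank $s+1$ containing $F_s$, with
steps $\mu^j$. The sets $E_j=G_j\setminus F_s$ partition
$[n]\setminus F_s$. By the choice of the chain, each
$c_j=\sum_{i\in E_j}|\mu^j_i|x_i$ lies in $L$. A vector
$\lambda\in W_{F_s}$ agrees on $E_j$ with a multiple
$f_j(\lambda)\mu^j$, and $g(\lambda)=\sum_j|f_j(\lambda)|c_j$. The map
$(f_1,\ldots,f_p)$ identifies $W_{F_s}$ with a subspace $W'$ of $\R^p$ of
dimension $w-s$.

The space $(\R^p/W')\oplus L$ has dimension $p-w+2s<p$. Let $e_j$ be the
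image of the $j$th unit vector in $\R^p/W'$. For each $j$ the origin is
in the convex hull of $(e_j,c_j)$, $(-e_j,c_j)$ and $(0,-c_j)$. The
Colourful Carath\'eodory Theorem now gives $\lambda\in W_{F_s}$ and
numbers $\theta_j\ge0$, with $\lambda$ and the $\theta_j$ not all zero,
such that $g(\lambda)=\sum_j\theta_jc_j$ and $\theta_jf_j(\lambda)=0$ for
all $j$. This is \eqref{eq:triple}.
\qed

\medskip
The proof of Theorem~1 needs two properties of its cells. They must have
small rank, which by Lemma~1 calls for the weights $|\mu_i|$. They must
also fit together as in the first case of Subsection~\ref{se:max}, which
we obtained from the weights $1$. Unimodularity makes the two choices
agree. For other configurations we do not know how to get both
properties.

\begin{question}
Can the cells of Subsection~\ref{se:cells} be replaced, for an arbitrary
configuration, by cones of rank at most $\tau_2$ on which the argument of
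Subsection~\ref{se:max} still works? This would prove the first case of
the cascade conjecture in general.
\end{question}

\begin{thebibliography}{DSX11}

\bibitem[AK06]{AK06}
F.~Ardila and C.~J. Klivans, \emph{The Bergman complex of a matroid and
phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

\bibitem[B\'ar82]{Bar82}
I.~B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem},
Discrete Math. \textbf{40} (1982), 141--152.

\bibitem[BK22]{BK22}
I.~B\'ar\'any and G.~Kalai, \emph{Helly-type problems}, Bull. Amer. Math.
Soc. \textbf{59} (2022), 471--502.

\bibitem[BM07]{BM07}
I.~B\'ar\'any and J.~Matou\v sek, \emph{Quadratically many colorful
simplices}, SIAM J. Discrete Math. \textbf{21} (2007), 191--198.

\bibitem[BO97]{BO97}
I.~B\'ar\'any and S.~Onn, \emph{Colourful linear programming and its
relatives}, Math. Oper. Res. \textbf{22} (1997), 550--567.

\bibitem[BS18]{BS18}
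I.~B\'ar\'any and P.~Sober\'on, \emph{Tverberg's theorem is 50 years old:
a survey}, Bull. Amer. Math. Soc. \textbf{55} (2018), 459--492.

\bibitem[DFS07]{DFS07}
A.~Dickenstein, E.~M. Feichtner and B.~Sturmfels, \emph{Tropical
discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem[DSX11]{DSX11}
A.~Deza, T.~Stephen and F.~Xie, \emph{More colourful simplices}, Discrete
Comput. Geom. \textbf{45} (2011), 272--278.

\bibitem[Kal00]{Kal00}
G.~Kalai, \emph{Combinatorics with a geometric flavor}, Geom. Funct.
Anal., Special Volume, Part II (2000), 742--791.

\bibitem[MS18]{MS18}
F.~Meunier and P.~Sarrabezolles, \emph{Colorful linear programming, Nash
equilibrium, and pivots}, Discrete Appl. Math. \textbf{240} (2018),
78--91.

\bibitem[Oxl11]{Oxl11}
J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[Rou01]{Rou01}
J.-P. Roudneff, \emph{Partitions of points into simplices with
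$k$-dimensional intersection. Part I: The conic Tverberg's theorem},
European J. Combin. \textbf{22} (2001), 733--743.

\bibitem[Rou09]{Rou09}
J.-P. Roudneff, \emph{New cases of Reay's conjecture on partitions of
points into simplices with $k$-dimensional intersection}, European J.
Combin. \textbf{30} (2009), 1919--1943.

\bibitem[Sar92]{Sar92}
K.~S. Sarkaria, \emph{Tverberg's theorem via number fields}, Israel J.
Math. \textbf{79} (1992), 317--320.

\bibitem[Sch23]{Sch23}
P.~Schnider, \emph{Enclosing depth and other depth measures},
Combinatorica \textbf{43} (2023), 1007--1029.

\bibitem[Sob26]{Sob26}
P.~Sober\'on, \emph{Tverberg cores and Kalai's cascade conjecture},
preprint, 2026 (cited from memory; not used in the proofs).

\bibitem[Tve66]{Tve66}
H.~Tverberg, \emph{A generalization of Radon's theorem}, J. London Math.
Soc. \textbf{41} (1966), 123--128.

\end{thebibliography}
\end{document}
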